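\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear Turing patterns on sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fully developed Turing patterns on large heterogeneous networks are studied analytically. The degree-based mean-field theory is closed, supplied with a stability criterion, and justified for well-mixing networks, however sparse. If the kinetics is nondegenerate or of FitzHugh-Nagumo type, a stable mean-field state with entropy $s$ is realized by $e^{N[s+o(1)]}$ distinguishable stable patterns on $N$ nodes. Otherwise it is realized up to a uniformly vanishing residual. For the Barab\'asi-Albert network with mean degree 20, a FitzHugh-Nagumo system with more than $e^{N/10}$ stable patterns is given. For the Mimura-Murray model, $\exp(N^{1-o(1)})$ stable localized patterns are constructed below the Turing threshold.
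\end{abstract}

\maketitle

Unequal diffusion of an activator and an inhibitor can turn a uniform state into a stationary pattern~\cite{Turing}. For networks, the linear theory of this effect goes back to Othmer and Scriven~\cite{Othmer}. Nakao and Mikhailov~\cite{NM} simulated the nonlinear regime on scale-free networks and observed multistability, hysteresis and localized patterns. Adapting the degree-based approximation of Ref.~\cite{HMF}, they fitted the patterns by the fixed points of one element in a global field. The field was taken from the simulations, and the existence, stability and number of the patterns were not derived.

Later, Wolfrum~\cite{Wolfrum} analyzed single differentiated nodes in a frozen background. McCullen and Wagenknecht~\cite{MW} continued such states numerically and asked for a rigorous theory of states with many differentiated nodes. Rigorous results exist for weakly coupled units that are already bistable in isolation~\cite{MacKay}, and for hubs in networks of chaotic maps~\cite{Pereira}. The closest ones concern dense graphs, where small-amplitude Turing patterns~\cite{BH} and the persistence of continuous steady states of the graphon limit~\cite{BHW} have been treated.

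In this Letter, we treat large-amplitude patterns with no relation imposed between the degrees and the network size. The difficulty is that a large sparse network contains nodes whose local field is far from the global one. Such a node may lose its branch, jump to another, and push further nodes off theirs. We prove that these avalanches stop after reaching a vanishing fraction of the nodes. For FitzHugh-Nagumo kinetics, a second argument removes the nondegeneracy assumption and gives an explicit count on arbitrary finite networks.

We write the concentrations on node $i$ as $x_i=(U_i,V_i)$, so that
\begin{equation}
\dot x_i=F(x_i)+\beta_iD(h_i-x_i),\qquad h=Px .
\label{RD}
\end{equation}
Here $F=(f,g)$ is smooth with Jacobian $J(x)$, and $D={\rm diag}(1,\sigma)$ with $\sigma\ge1$. The symmetric adjacency matrix $A_{ij}$ has degrees $k_i$, and $\beta_i=\epsilon k_i$, $P_{ij}=A_{ij}/k_i$. With $B={\rm diag}(\beta_i)$, the diffusion operator is $\epsilon\nabla^2=B(P-1)$.

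Using the weights $w_i=k_i/\sum_jk_j$, we put $\langle x\rangle=\sum_iw_ix_i$ and $\|x\|^2=\langle|x|^2\rangle$. Let $\Pi x=\langle x\rangle$ and $Q=P-\Pi$, so that $P^j=\Pi+Q^j$. Then $\lambda=\|Q\|$ is the largest modulus of a nontrivial eigenvalue of $P$. A sequence of networks with $N\to\infty$ is called \emph{mixing} if $\lambda\to0$, all $\beta_i$ lie in a fixed closed set $\mathfrak B\subset[\beta_0,\infty)$ with $\beta_0>0$, and their distribution converges, together with its mean, to a law $\rho$ of finite mean $\bar\beta$. It follows that $\max w_i\to0$, and that a set has weight $o(1)$ exactly when it has $o(N)$ nodes.

Convergence may be arbitrarily slow. Any prescribed accuracy in our results is therefore reached at a fixed mean degree, for all large $N$. We show below that Barab\'asi-Albert networks are covered. Constants $C,C_0,c_0,\ldots$ are positive and independent of $N$ and $\lambda$.

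A single element in a field $h$ has fixed points given by
\begin{equation}
F(x)+\beta D(h-x)=0 .
\label{single}
\end{equation}
Their stability matrix and response at growth rate $z$ are
\begin{equation}
T=J(x)-\beta D,\qquad R(z)=(z-T)^{-1}\beta D .
\end{equation}
We call $T$ stable if its eigenvalues have negative real parts. Our assumption on the kinetics is:

(K) There is a compact convex set $K$ with nonempty interior such that $D^{-1}F$ nowhere points outward on $\partial K$, and ${\rm tr}\,J<(1+\sigma)\beta_0$ in $K$.

For each $(\beta,h)\in\mathfrak B\times K$, Eq.~(\ref{single}) then has a stable or marginal solution in $K$. Indeed, for interior $h$ the maps $x-h-tD^{-1}F(x)/\beta$, $0\le t\le1$, do not vanish on $\partial K$ and so have degree one. For regular values $h$, some solution thus has $\det T>0$, while ${\rm tr}\,T<0$. Other $h$ follow by a limit. For $\beta$ above some $\beta_1$, the solution in $K$ is unique, stable and 2-Lipschitz in $h$.

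The mean-field theory is closed as follows. The \emph{statistics} of a configuration is the empirical distribution of the pairs $(\beta_i,x_i)$. For a probability measure $\nu$ on $\mathfrak B\times K$ with first marginal $\rho$, let $\langle\cdot\rangle_\nu=\bar\beta^{-1}\int(\cdot)\,\beta\,d\nu$. We call $\nu$ a \emph{mean-field state} if Eq.~(\ref{single}) holds on its support with $h=H\equiv\langle x\rangle_\nu$. Its growth rates are the eigenvalues of $T$ on the support and the roots of the collective equation
\begin{equation}
\det\big[1-\langle R(z)\rangle_\nu\big]=0 .
\label{coll}
\end{equation}
The state is \emph{stable} if all of them have ${\rm Re}\,z<0$, and \emph{unstable} if one has ${\rm Re}\,z>0$. If $p_1(\beta),p_2(\beta),\ldots$ are the occupation fractions of the branches, its entropy is
\begin{equation}
s(\nu)=-\int\sum_lp_l(\beta)\ln p_l(\beta)\,\rho(d\beta).
\end{equation}
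The Jacobian of Eq.~(\ref{RD}) is denoted by $\mathcal J$.

\emph{Theorem 1.} Assume (K) and take a mixing sequence.

(i) If the statistics of stationary patterns in $K^N$ converge to $\nu$, then $\nu$ is a mean-field state. If $\nu$ is unstable, then $\sup_{t\ge0}\|e^{t\mathcal J}\|\to\infty$.

(ii) Let $\nu$ be a stable mean-field state supported in $\mathfrak B\times{\rm int}\,K$, and let $y\in K^N$ be any configurations with statistics tending to $\nu$. There are configurations $x$ with $\|x-y\|\to0$ such that $\dot x_i=0$ at all but $o(N)$ nodes, $\max_i|\dot x_i|\to0$, and all eigenvalues of $\mathcal J$ have ${\rm Re}\,z\le o(1)$.

(iii) The configurations $x$ can be chosen exactly stationary and asymptotically stable in either of two cases:

(a) For each $(\beta,h)\in\mathfrak B\times K$, Eq.~(\ref{single}) has a stable solution whose local continuation over $\mathfrak B\times K$ lies in $K$.

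(b) The kinetics is of FitzHugh-Nagumo type,
\begin{equation}
f=U-U^3+c-V,\qquad g=aU-bV,
\label{FHN}
\end{equation}
with $b>1$ and $0<a<b^2$.

In both cases, at least $e^{N[s(\nu)-o(1)]}$ stable patterns have statistics tending to $\nu$. This exponent is exact when patterns at distance $o(1)$ are identified.

We begin the proof with the linear analysis. Letting $T$ and $R$ act node by node, we have
\begin{align}
z-\mathcal J&=(z-T)(1-RP),\nonumber\\
(1-R\Pi)^{-1}&=1+R(1-\langle R\rangle)^{-1}\Pi .
\label{factor}
\end{align}
If all $R_i$ and $(1-\langle R\rangle)^{-1}$ are bounded, $1-RP$ therefore has a bounded inverse for small $\lambda$.

Suppose that the statistics tend to a stable $\nu$, and that all $R_i(z)$ are uniformly bounded in a half-plane ${\rm Re}\,z\ge\kappa\ge0$. Then $\langle R\rangle\to\langle R\rangle_\nu$ uniformly there. Since $\langle R\rangle_\nu\to0$ as $z\to\infty$, the matrix $(1-\langle R\rangle_\nu)^{-1}$ is bounded. By Eq.~(\ref{factor}), $\mathcal J$ eventually has no eigenvalue in this half-plane. Note that this criterion needs a bound at \emph{every} node.

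For a stationary pattern, $F(x_i)+\beta_iD(\langle x\rangle-x_i)=-\beta_iD(Qx)_i$. The node average of its modulus is $O(\lambda)$, which proves the first claim of (i).

Now let $z$ be a growth rate of $\nu$ with ${\rm Re}\,z>0$. If $z$ is an eigenvalue of some $T$ on the support, let $\xi$ be its eigenvector, placed on one node approaching that point. Then $\|P\xi\|\le(\sqrt{w_i}+\lambda)\|\xi\|$. If no such unstable $T$ exists, take $\eta=\langle R(z)\rangle_\nu\eta\ne0$, and put $\xi_i=R_i(z)\eta$ on nodes near the support and $\xi_i=0$ elsewhere. After normalization, both cases give $(z-\mathcal J)\xi=BD\omega$ with $\|\omega\|\to0$.

For a fixed large $z_1>0$, Eq.~(\ref{factor}) shows that
\[
\zeta=(z_1-\mathcal J)^{-1}BD\omega=[1-R(z_1)P]^{-1}R(z_1)\omega
\]
tends to zero. Hence $(z-\mathcal J)(\xi-\zeta)=(z_1-z)\zeta\to0$. A bound $\|e^{t\mathcal J}\|\le C$ would give $\|(z-\mathcal J)^{-1}\|\le C/{\rm Re}\,z$, so (i) follows.

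We turn to the nonlinear construction in case (a). Each node is given a \emph{rule}, consisting of an $L$-Lipschitz map $\Phi_i:\mathbb R^2\to K$ and a reference field $\hat h_i\in K$. For $h\in K$ with $|h-\hat h_i|\le\delta$, the point $\Phi_i(h)$ must solve Eq.~(\ref{single}) with $|R(z)|\le L$ for ${\rm Re}\,z\ge0$. By (a), the implicit function theorem and compactness for $\beta\le\beta_1$, rules exist for every $\hat h_i$ with common $L$ and $\delta$. A local branch is extended to the plane by projecting onto its convex domain.

Call a node regular if $(\beta_i,y_i)$ is within $o(1)$ of the support of $\nu$. The tolerance is chosen to vanish so slowly that the other nodes have weight $o(1)$. Initially all $\hat h_i=H$. Regular nodes receive the branch with $\Phi_i^0(H)=y_i+o(1)$, which has uniformly bounded second derivatives near $H$. The other nodes receive any rule.

We first solve $h=P\Phi(h)$ for any $L$-Lipschitz maps into $K$ that equal $\Phi^0$ outside a set of small weight $\tau_*$. With $\bar R=\langle R(0)\rangle_\nu$, this equation is equivalent to
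\[
h=\mathcal T(h)\equiv Q\Phi(h)+(1-\bar R)^{-1}[\langle\Phi(h)\rangle-\bar R\langle h\rangle].
\]
Let $h,h'$ be within distance $r_0$ of $H$ in norm, and let $u=h-h'$. Write $\Phi_i(h_i)-\Phi_i(h_i')=R_i'u_i$ with $|R_i'|\le L$. On unchanged regular nodes, $R_i'$ can be chosen within $C(|h_i-H|+|h_i'-H|)$ of the derivative $R_i(0)$ at $H$. Thus $|\langle R'\rangle-\bar R|\le C(r_0+\tau_*)+o(1)$.

The mean of $\mathcal T(h)-\mathcal T(h')$ is consequently bounded by
\[
[C(r_0+\tau_*)+o(1)]\,|\langle u\rangle|+C_0\|u-\langle u\rangle\|,
\]
where $C_0\ge1$, and its fluctuating part by $L\lambda\|u\|$. For small $r_0$, $\tau_*$ and $\lambda$, the map $\mathcal T$ contracts by $1/2$ in the norm $|\langle u\rangle|+4C_0\|u-\langle u\rangle\|$. Also, $\|\mathcal T(H)-H\|\le C\tau_*+o(1)$. For $\tau_*\ll r_0$ there is thus a locally unique solution, and it lies in $K^N$ by convexity. The initial solution $h^0$ obeys $\|h^0-H\|\to0$, and solutions for two families obey
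\begin{equation}
\|h-h'\|^2\le C\sum_iw_i\sup|\Phi_i-\Phi_i'|^2 .
\label{lip}
\end{equation}

The solution may violate $|h_i-\hat h_i|\le\delta$ at some nodes. As long as it does, we \emph{repair} one such node. We reset $\hat h_i$ to the current $h_i$ and interpolate linearly from the old map to a new rule during an auxiliary time $w_i$. The fields $h(t)$ follow continuously.

Consider any sequence of completed repairs of total duration $\tau\le\tau_*$. Let $n_i$ be the number of repairs of node $i$, so that $\tau=\langle n\rangle\le\|n\|^2$. The key estimate is
\begin{equation}
\delta\|n\|\le\|h^0-H\|+C(\sqrt\tau+\lambda)\|n\| .
\label{aval}
\end{equation}

To prove it, take a time interval $I$. Let $w_in_I(i)$ be the time spent on node $i$ during $I$, and let $\Delta_I(i)$ be the modulus of the change of $h_i$ across $I$. Then $\langle n_I\rangle=|I|$, and $\Phi_i$ changes by at most $C\min\{1,n_I(i)\}$. After enlarging $L$, Eq.~(\ref{lip}) gives $\|\Delta_I\|\le L|I|^{1/2}$, and the field equation gives $\Delta_I\le LP(n_I+\Delta_I)$ at every node. Iterating $r$ times,
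\begin{equation}
\Delta_I\le\sum_{j=1}^rL^jP^jn_I+L^{r+1}|I|^{1/2}+L^r|Q^r\Delta_I| .
\label{point}
\end{equation}

Since $L$ may be large, we cannot let $r\to\infty$. Instead we match $r$ to the time scale, in the manner of Kolmogorov's chaining. Fix an integer $\ell\ge4L^2$ and, for each level $r\ge1$, divide $[0,\tau]$ into $\ell^r$ equal cells.

For a given node $i$, the starting times of its repairs define $n_i$ consecutive intervals $W$, the first beginning at $0$. By the repair condition,
\[
\delta n_i\le|h_i^0-H|+\sum_W\Delta_W(i).
\]
Decompose each $W$ into the maximal cells that it contains, and apply Eq.~(\ref{point}) to each cell with $r$ equal to its level. The maximal cells of level $j$ or higher lie in the cells of level $j-1$ at the two ends of $W$. They are therefore covered by $2\ell$ cells of level $j$; this is also true for $j=1$.

The terms containing $P^j$ thus involve disjoint times within at most $2\ell n_i$ cells $I$ of level $j$. For each such cell, $P^jn_I\le\tau\ell^{-j}+|Q^jn_I|$. Each $W$ has at most $2\ell$ maximal cells per level, and no cell is used twice. Summation gives
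\begin{align*}
\delta n\le{}&|h^0-H|+2\ell n\sum_{j\ge1}\Big(L^j\tau\ell^{-j}+L^{j+1}\sqrt{\tau\ell^{-j}}\Big)\\
&+\sum_{j\ge1}L^j\sum_{I\text{ of level }j}\big(|Q^jn_I|+|Q^j\Delta_I|\big).
\end{align*}
The first series is $O(\sqrt\tau)$. The second has norm at most $\sum_j(L\ell\lambda)^j(\|n\|+L\sqrt\tau)\le C\lambda\|n\|$. This proves Eq.~(\ref{aval}).

For small $\tau_*$ and $\lambda$ we obtain $\tau\le4\|h^0-H\|^2/\delta^2\to0$. A further repair adds only $o(1)$, so the time $\tau_*$ is never reached. Each repair takes at least $\min w_i$, so the process stops. At that moment every node obeys its rule. Hence $x=\Phi(h)$ is stationary, $\|x-y\|\to0$, and the linear criterion with $\kappa=0$ gives stability. This settles case (a).

For (ii), fix $\kappa>0$. For repaired or irregular nodes with $\beta_i\le\beta_1$, use the constant map whose value is a stable or marginal fixed point at $\hat h_i$. With $\delta\le\kappa/(\sigma\beta_1)$, the same process leaves $|\dot x_i|\le\kappa$ at these $o(N)$ nodes and $\dot x_i=0$ elsewhere. All responses are bounded for ${\rm Re}\,z\ge\kappa$. Letting $\kappa\to0$ slowly proves (ii).

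To count the patterns, cut the $\beta$ axis into short intervals and one half-line. Over each piece, the support of $\nu$ lies on boundedly many, uniformly separated branches. Up to $o(1)$ in norm, configurations with statistics tending to $\nu$ are the assignments of nodes to these branches in the prescribed proportions. By Stirling's formula, with slow refinement of the intervals, there are $e^{N[s+o(1)]}$ assignments. Only $e^{o(N)}$ of them lie within $o(1)$ of any one pattern. This gives both bounds in (iii), once existence is known.

Condition (a) fails at a cusp point, where the only fixed point is marginal. For the FitzHugh-Nagumo model, which satisfies (K) with a large rectangle, cusps can be allowed. We eliminate the inhibitor in the standard way~\cite{skew}, putting
\begin{align*}
\Gamma&=(b-\sigma\epsilon\nabla^2)^{-1},\qquad M=-\epsilon\nabla^2+a\Gamma,\\
E(U)&=\sum_i\big(\tfrac14U_i^4-\tfrac12U_i^2-cU_i\big)+\tfrac12U\cdot MU .
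\end{align*}
With $Y=V-a\Gamma U$, the dynamics is $\dot U=-\partial E/\partial U-Y$ and $\dot Y=-\Gamma^{-1}Y-a\Gamma\dot U$. In Euclidean norms,
\[
\frac{d}{dt}\Big(E+\frac{Y\cdot\Gamma^{-1}Y}{2a}\Big)\le-|\dot U+Y|^2-\Big(\frac{b^2}{a}-1\Big)|Y|^2 .
\]
There are finitely many stationary states, since their equations express each $U_i^3$ as an affine function of $U$. Every local minimum of $E$ is therefore an asymptotically stable pattern.

We produce such minima by charging a node for leaving a prescribed well, a device related to incremental minimization in hysteresis theory~\cite{Mielke}. Let $\mu_i=1-M_{ii}$. For any collection of nodes with $\mu_i>0$, choose signs $\chi_i$ and penalties $0\le\pi_i<3\mu_i^2/4$, and define
\[
\tilde E=E+\sum_i\pi_i\,\mathbf 1[\chi_iU_i<\bar U_i],\qquad\bar U_i=\sqrt{\mu_i/3}.
\]
This function is lower semicontinuous. Take $\chi_i=1$, the other sign being symmetric. Moving one coordinate from $\bar U_i$ to $\bar U_i+v$ changes $E$ by
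\begin{equation}
v\,\partial_iE+v^3(v+4\bar U_i)/4 .
\label{jump}
\end{equation}
The last term has its minimum $-3\mu_i^2/4$ at $v=-3\bar U_i$. A minimizer of $\tilde E$ with $U_i=\bar U_i$ would have $\partial_iE\ge0$, so this jump would gain more than $\pi_i$. Hence no coordinate of a minimizer lies on its threshold, and \emph{every minimizer of $\tilde E$ is a local minimum of $E$}. The same holds for a minimizer inside a ball that leaves room for these jumps.

This already gives a count without any mixing assumption. Let
\[
\mu(\beta)=1-\beta-\frac{a}{b+\sigma\beta},\qquad\mu_*=\max_{\beta\ge0}\mu(\beta).
\]

\emph{Theorem 2.} Take the kinetics of case (b) with $c=0$ and $\mu_*>0$, on any finite network. If $q\equiv\sum_{\mu_i>0}\mu_i^2/(N\mu_*^2)>2/5$, the number $\mathcal N$ of asymptotically stable patterns satisfies
\begin{equation}
\ln\mathcal N\ge N\,\frac{(5q-2)^2}{18q} .
\label{count}
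\end{equation}

For the proof, choose independent fair signs on all nodes with $\mu_i>0$. The trial state $U_i=\chi_i\sqrt{\mu_i}$, with $U_i=0$ elsewhere, pays no penalty and has expected energy $-Nq\mu_*^2/4$. On the other hand, $M\ge1-\mu_*$ gives $E\ge-N\mu_*^2/4$ and $\mu_i\le\mu_*$.

The minimizer of $\tilde E$ is one of $\mathcal N$ states that do not depend on the signs. Its penalty is at least $\frac12\sum_i\pi_i(1-\chi_i\,{\rm sgn}\,U_i)$. The expected maximum of $\mathcal N$ sums $\sum_i\pi_i\chi_i\,{\rm sgn}\,U_i$ is at most $(2\ln\mathcal N\sum_i\pi_i^2)^{1/2}$, by the standard sub-Gaussian bound. Hence
\[
\tfrac14N(1-q)\mu_*^2\ge\tfrac12\sum_i\pi_i-\tfrac12\Big(2\ln\mathcal N\sum_i\pi_i^2\Big)^{1/2}.
\]
Letting $\pi_i\to3\mu_i^2/4$ and using $\mu_i^4\le\mu_*^2\mu_i^2$ gives Eq.~(\ref{count}).

As an example, take $a=1.4$, $b=1.2$, $\sigma=30$ and $\epsilon=0.01$. An isolated node has a single fixed point, which is stable, and $\mu_*<0.608$. We have $1/\Gamma_{ii}=\min\{v\cdot\Gamma^{-1}v:v_i=1\}$. Keeping only the edges at node $i$, assumed simple, gives
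\[
1/\Gamma_{ii}\ge b+k_i\frac{b\sigma\epsilon}{b+\sigma\epsilon}=1.2+0.24k_i .
\]
Thus $\mu_i\ge1-0.01k_i-1.4/(1.2+0.24k_i)$. This concave function exceeds $0.511$ for $10\le k_i\le30$. If $88\%$ of the nodes have such degrees, then $q>0.62$ and $\mathcal N>e^{N/10}$.

We can now prove case (b) of Theorem 1. Put $G=(b+\sigma B)^{-1}$, so that $\Gamma=(1-\sigma GBP)^{-1}G$. The scalar version of Eq.~(\ref{factor}) shows that $\Gamma$ and $\Gamma B$ are bounded, and that replacing $P$ by $\Pi$ changes $\Gamma$ by $O(\lambda)$. Therefore
\begin{align*}
\frac{u\cdot(M-1)u}{N}&=-\frac1N\sum_i\mu(\beta_i)u_i^2+\Omega(u)+o(1)\|u\|^2,\\
\Omega(u)&=\frac{a\sigma\bar\beta}{b\langle G\rangle_\nu}\langle Gu\rangle^2-\bar\beta\langle u\rangle^2 .
\end{align*}
Taking $u$ on one node gives $\mu_i=\mu(\beta_i)+o(\beta_i)$ uniformly.

Write $y=(U^*,V^*)$. The residual of Eq.~(\ref{RD}) at $y$ is $B\omega$ with $\|\omega\|\to0$. Hence $\|V^*-a\Gamma U^*\|\to0$, and the derivative of $E/N$ at $U^*$ in a direction $u$ is $o(1)\|u\|$. For bounded $\|u\|$, it follows that
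\begin{align*}
E(U^*+u)-E(U^*)&=\sum_i\psi_i(u_i)+\tfrac N2\Omega(u)+o(N),\\
\psi_i(v)&=\tfrac12d_iv^2+U_i^*v^3+\tfrac14v^4,
\end{align*}
where $d_i=3U_i^{*2}-\mu_i$. Since $\det T=(b+\sigma\beta)[3U^2-\mu(\beta)]$, regular nodes have $d_i\ge c_0\beta_i$.

We penalize the regular nodes with $\mu_i>0$, taking $\chi_i={\rm sgn}\,U_i^*$ and $\pi_i=3(1-\theta)\mu_i^2/4$. On the unpenalized side, which is the whole line if $\mu_i\le0$, the function $\psi_i$ is convex with a nondegenerate minimum at $0$. Its value at the threshold is bounded away from zero. By the expansion (\ref{jump}), it falls by at most $3\mu_i^2/4$ beyond the threshold. For small fixed $\theta$, quartic growth then shows that $\psi_i(v)$ plus the penalty is at least $c_1\beta_iv^2$. On the $o(N)$ irregular nodes, $\psi_i(v)\ge c_1\beta_iv^2-C$.

Next, the form $N^{-1}\sum_id_iu_i^2+\Omega(u)$ is uniformly positive on the regular nodes. To see this, eliminate the inhibitor from the linearized mean-field equations at a real growth rate $z\ge0$. The result is a quadratic form on $L^2(\beta\,d\nu)$, consisting of a coercive diagonal part and a part of rank at most two. It is positive for large $z$, and a null vector would give a root of Eq.~(\ref{coll}). By continuity it is coercive at $z=0$, where it is the limit of our form. Coercivity depends only on a $2\times2$ Gram matrix, which converges, so it also holds for large $N$.

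Split $u=u'+u''$, where $u'$ is the part on regular nodes with $|u_i|\le\eta$. For $\|u\|\le r_0$, the support of $u''$ has weight at most $r_0^2/\eta^2+o(1)$. Therefore $|\Omega(u)-\Omega(u')|\le[Cr_0/\eta+o(1)]\|u\|^2$. We use the quadratic form for $u'$ and the single-node bounds for $u''$. Choosing first $\eta$ and then $r_0$ small gives
\[
N^{-1}[\tilde E(U^*+u)-\tilde E(U^*)]\ge c_2\|u\|^2-o(1).
\]
A minimizer in this ball has $\|u\|\to0$, and a single jump changes its norm by $o(1)$. It is thus a stable pattern, and $V=a\Gamma U$ is close to $V^*$. This completes the proof of Theorem 1.

The theory applies to Barab\'asi-Albert networks~\cite{BA} with $m$ edges per new node, which we take in the precise form of Ref.~\cite{BR}. There, $v_0=2mN$ points on a line are paired uniformly at random, and the line is cut after every $m$th right endpoint. The blocks are the nodes, and the pairs are the edges. The fraction of nodes with degree at least $k\ge m$ tends to $m(m+1)/[k(k+1)]$~\cite{BR}. For $m=10$, the degrees from $10$ to $30$ make up $88.9\%$. The bound $\mathcal N>e^{N/10}$ thus holds with probability tending to one.

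For $\epsilon m=\beta_0$ and $m\to\infty$, the limiting law is $\rho(d\beta)=2\beta_0^2\beta^{-3}d\beta$ on $[\beta_0,\infty)$. It remains to show that $\lambda$ is small. A related estimate for large node sets was proved in Ref.~\cite{RS}, but we also need small sets.

Fix $0<\eta<1$ and put $\theta=(\eta/e)^2$. A node set of total degree $v\ge m$ is a union of at most $v/m$ intervals of points. There are at most $(emv_0/v)^{2v/m}$ such unions. For a fixed union, let $X$ be twice the number of internal pairs minus $v^2/v_0$.

If $v\ge\theta v_0$, then $|X|>\eta v$ has probability at most $2e^{-c_3\eta^2\theta^2v_0}$, by Azuma's inequality for pairings~\cite{Wormald}. For large $m$, this outweighs the number of unions. If $v<\theta v_0$, the same event requires $t=\lceil\eta v/2\rceil$ internal pairs. Its probability is at most
\[
(v^2/2v_0)^t/t!\le(v/v_0)^{\eta v/4}.
\]
For large $m$, the union bound is then at most $\sum_{m\le v<\theta v_0}(v/v_0)^{\eta v/8}$, which vanishes as $N\to\infty$.

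Thus $|X|\le\eta v$ for all node sets, with probability tending to one. For two sets $S,S'$ of total degrees $v\le v'$, polarization gives
\[
\Big|\sum_{i\in S,\,j\in S'}A_{ij}-\frac{vv'}{v_0}\Big|\le\min(v,2\eta v')\le\sqrt{2\eta vv'} .
\]
Butler's theorem~\cite{Butler} states that a bound $\alpha\sqrt{vv'}$ for all pairs of sets implies $\lambda\le C\alpha(1+|\ln\alpha|)$, with an absolute constant. Hence $\lambda$ is arbitrarily small for large fixed $m$. These networks are therefore mixing when $N\to\infty$ first and then $m\to\infty$.

Below the Turing threshold, exact stable patterns can be obtained for any smooth kinetics, without (K), (a) or (b).

\emph{Theorem 3.} Let $F(x_0)=0$, with $J(x_0)-\beta D$ stable for all $\beta\ge0$. Suppose that Eq.~(\ref{single}) has a second stable solution for $h=x_0$ and some $\beta_*$ in the support of $\rho$. For every $0<\gamma<1$, the networks of a mixing sequence eventually have at least $\exp(N^{1-\gamma})$ linearly stable patterns, each with $O(N^{1-\gamma})$ nodes on the second branch.

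First, the uniform mean-field state is stable. For ${\rm Re}\,z\ge0$, the eigenvalues $\zeta$ of $D^{-1}[z-J(x_0)]$ avoid $(-\infty,0]$. The eigenvalues $\zeta\langle(\zeta+\beta)^{-1}\rangle_\nu$ of $1-\langle R\rangle_\nu$ are therefore nonzero.

We start with the branch through $x_0$ at every node, so that $h^0=x_0$. Each node with $\beta_i$ near $\beta_*$ is then switched to the second branch, independently with probability $p=N^{-\gamma}$. If $S$ is the switched set, Eq.~(\ref{point}) bounds $|h-x_0|$, with $n_I=\mathbf 1_S$. With probability tending to one, $|I|=\langle\mathbf 1_S\rangle\le2p$.

Choose $r=\lceil\ln N/\ln(1/\lambda)\rceil$. Then $L^r=N^{o(1)}$ and $|Q^r\Delta_I|\le C\lambda^r\sqrt N\le CN^{-1/2}$ at every node. The last two terms of Eq.~(\ref{point}) thus vanish uniformly.

Each $(P^j\mathbf 1_S)_i$ has mean at most $p$. It is a sum of independent terms, with node $l$ contributing at most
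\[
w_l+\lambda^j\sqrt{w_l/w_i}\le\kappa_j\equiv C(N^{-1}+\lambda^j).
\]
By Chernoff's bound, it exceeds $t_j=\delta(2L)^{-j}/2$ with probability at most $(ep/t_j)^{t_j/\kappa_j}$. Uniformly in $j\le r$, we have $ep/t_j\le N^{-\gamma/2}$ and $t_j/\kappa_j\to\infty$. A union bound gives $|h_i-x_0|\le\delta$ at all nodes, with probability tending to one. The pattern is then stationary, and it is stable by the linear criterion. A typical set $S$ has size of order $N^{1-\gamma}$ and probability at most $p^{|S|}$, which gives the count.

We apply these results to the Mimura-Murray model~\cite{MM} used in Ref.~\cite{NM}. It has $f=U[\phi(U)-V]$ and $g=V(U-1-0.4V)$, where $\phi(U)=(35+16U-U^2)/9$. The uniform state is $x_0=(5,10)$, and the Turing threshold is $\sigma_c\simeq15.51$.

For $h=x_0$, the point $(3,V)$ solves Eq.~(\ref{single}) when
\[
\beta=\frac32\Big(V-\frac{74}{9}\Big),\qquad\sigma\beta=\frac{V(0.4V-2)}{10-V}.
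\]
For $9.1\le V\le9.4$, we find ${\rm tr}\,T<0$ and
\[
\det T\ge3V-50\,\frac{86/9-V}{10-V}>27.3-25.4>0 .
\]
Along this segment $1.31<\beta<1.77$, and $\sigma$ takes all values in $[12.6,15.6]$. Theorem 3 therefore applies to Barab\'asi-Albert networks with $\epsilon m=1.2$ and large $m$, throughout $12.6\le\sigma<\sigma_c$. This range contains the values $12.8$ and $13.5$ at which patterns were reported in Ref.~\cite{NM}.

For Theorem 1, take
\[
K=\{0\le U\le18,\ V\ge0,\ U+\sigma V\le18+16\sigma\}.
\]
We have $\phi(18)<0$, and on the slanted side $V\ge16$ gives $f+g<111-V-0.4V^2<0$. Moreover, ${\rm tr}\,J\le(26+41U-3U^2)/9<18.5$. Thus (K) holds, and (i) and (ii) apply, for $\epsilon m=1.2$ and all $\sigma\ge14.5$.

Condition (a) holds if $\mathfrak B\subset[\beta_0,0.9]$ and $\sigma$ is large. As $\sigma\to\infty$, Eq.~(\ref{single}) reduces to $V=h_V$ and $U[\phi(U)-h_V-\beta]+\beta h_U=0$. A triple root would require $\beta h_U=(16/3)^3/9>0.9\times18$. The cubic therefore has a root in $[0,18)$ with negative slope, and this root persists as a stable fixed point for large $\sigma$. The continuation stays in $K$: a small coordinate has the sign of its field, and $f+g<0$ prevents it from crossing the slanted side.

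For instance, take regular mixing networks with half of the nodes on each of two branches. As $\beta\to0$ and $\sigma\beta\to\infty$, the two groups share one value of $V$, which obeys $\dot V=V[(U_++U_-)/2-1-0.4V]$. This system has a fixed point with $U_-=0$, $U_+\simeq10.32$ and $V\simeq10.40$. It is stable, locally and collectively, because $\phi(0)<V$ and $\phi'(U_+)<0$. For small $\beta$ and sufficiently large $\sigma$, Theorem 1 then gives $2^{N[1-o(1)]}$ stable patterns above the threshold.

Thus, we have turned the mean-field description of network Turing patterns into a closed theory. It needs only the kinetics and the degree distribution, and it includes a collective stability condition that the bifurcation diagram of one element does not show. In cases (a) and (b), every arrangement of the nodes with stable mean-field statistics lies close to a true stable pattern. Multistability is then exponential in $N$ whenever the branch entropy is positive.

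The results have several limits. Theorems 1 and 3 are asymptotic in $\lambda$, and only Theorem 2 is established at $m=10$. Instability in Theorem 1(i) means unbounded linear amplification, and marginal mean-field states are not classified. For the Mimura-Murray model on scale-free networks above the threshold, cusps are not excluded, so only the approximate realization (ii) is proved. Whether rare nodes near a cusp can sustain small oscillations, and which state is selected from a given initial condition, remain open.

\end{document}
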